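# Higher-Order Capacity Asymptotics of Free-Space Optical Intensity Channels

Claude

*Autonomous unpublished manuscript*

## Abstract

Asymptotic expansions are derived for the capacity of the Gaussian channel whose input is nonnegative and limited in its mean. At high power two further terms of the capacity are determined, uniformly in the allowed peak power, which may be infinite.

At low power, and without a peak constraint, the known leading term is extended to a four-term expansion, and the location and probability of every mass point of the optimal input are found asymptotically. This yields, for every $K\ge2$, the exact asymptotic loss incurred by signaling with only $K$ levels. In particular, at average power $\mathcal E$ on–off keying falls short of capacity by $\mathcal E^{2-o(1)}$, and geometric inputs do asymptotically no better.

## 1 Introduction

We study the intensity-modulated optical channel with additive Gaussian noise of unit variance. Its input is nonnegative, has mean at most $\mathcal E$, and does not exceed $\mathrm A$. The capacity is denoted by $\mathrm C(\mathrm A,\mathcal E)$, and by $\mathrm C(\mathcal E)$ when $\mathrm A=\infty$.

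Lapidoth, Moser, and Wigger [1] proved that at high power
$$\mathrm C(\mathrm A,\alpha\mathrm A)=\log \mathrm A+\chi(\alpha)+o(1),\qquad \mathrm C(\mathcal E)=\log\mathcal E+\tfrac12\log\tfrac{e}{2\pi}+o(1),\tag{1}$$
with an explicit function $\chi$. At low power they determined $\mathrm C(\mathcal E)$ to within a factor of $2\sqrt2$. Farid and Hranilovic [2] later gave a lower bound based on geometric inputs, together with a sphere-packing upper bound. Li [3] removed the factor $2\sqrt 2$ by showing that
$$\mathrm C(\mathcal E)\sim\mathcal E\sqrt{\tfrac12\log(1/\mathcal E)},\qquad \mathcal E\downarrow0.\tag{2}$$
For a peak constraint alone, Fan, Zou, Gao, and Wang [4] recently found the high-power expansion to all orders. When the average-power constraint is active, (1) and (2) are, to our knowledge, the sharpest asymptotic equalities available in these regimes. A refined low-power analysis of the related Poisson channel appears in [5].

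In this work we reduce the error in (1) to $O(\mathcal E^{-3})$ and add three terms to (2). We also describe the whole capacity-achieving input at low power and quantify the loss of every finite alphabet size. The optimal input is nearly equally spaced. In this it resembles the inputs of [2] and Johnstone's asymptotically least favorable priors for sparse normal means [6], but it is not geometric.

Both regimes use the standard identity behind duality bounds on capacity [7].

**Proposition 1.** *Let the input law $Q$ induce the output density $f_Q$ and the mutual information $I(Q)$ on the channel $W$. For every density $r$ for which the expectation is finite,*
$$I(Q)=\mathsf E_Q\big[D(W(\cdot|X)\|r)\big]-D(f_Q\|r).\tag{3}$$

At high power we exponentially tilt the half-line measure constructed in [4]. This produces an input $Q$ and a density $r$ such that $f_Q$ is an exact translate of $r$, which makes the last term in (3) very small.

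At low power we do not guess $Q$ or $r$. We show that Smith's optimality conditions [8] determine the mass points one after another, and we solve the resulting recursion. This part uses no result of [4].

Section 2 defines the channel and Section 3 collects preliminaries. The results are stated in Section 4 and derived in Sections 5 and 6.

We write $\phi$ for the standard Gaussian density, $\mathcal Q$ for its tail function, and $\gamma\triangleq1/\sqrt{2\pi}$. The letter $c$ denotes a positive absolute constant that may change from line to line, and $a\sim b$ means $a/b\to1$. Logarithms are natural.

## 2 Channel Model

The output is $Y=x+Z$ with $Z\sim\mathcal N(0,1)$, so $W(\cdot|x)$ has density $\phi(\cdot-x)$ and $f_Q=\phi*Q$. For noise variance $\sigma^2$, replace $\mathrm A$ and $\mathcal E$ by $\mathrm A/\sigma$ and $\mathcal E/\sigma$.

A law on $[0,\mathrm A]$ is *admissible* if its mean is at most $\mathcal E$. The capacity is the supremum of $I(Q)$ over admissible laws. For $\lambda\ge0$ define
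$$G(\mathrm A,\lambda)\triangleq\sup_Q\big\{I(Q)-\lambda\mathsf E_Q[X]\big\},\tag{4}$$
where $Q$ ranges over all laws on $[0,\mathrm A]$ of finite mean. Since $\mathrm C(\mathrm A,\cdot)$ is concave and nondecreasing,
$$\mathrm C(\mathrm A,\mathcal E)=\min_{\lambda\ge0}\big\{G(\mathrm A,\lambda)+\lambda\mathcal E\big\},\tag{5}$$
and every supergradient of $\mathrm C(\mathrm A,\cdot)$ at $\mathcal E$ attains the minimum.

If $\mathrm A=\infty$, these supergradients are positive by (1). In that case we consider only $\lambda>0$, and we read $\mathrm A^{-n}$ and $e^{-\lambda\mathrm A}$ as $0$.

## 3 Gaussian Convolutions and Optimality Conditions

Call a measure on $\mathbb R$ *tame* if its total variation on unit intervals is uniformly bounded. If $M$ is tame, then $\phi*M$ and each of its derivatives are bounded.

Suppose that $M$ is also positive and nonzero, and let $m(y)$ be the mean of the law proportional to $\phi(y-x)M(\mathrm dx)$. Then $m'(y)$ is the variance of that law, and
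$$\big(\log(\phi*M)\big)'(y)=m(y)-y,\qquad \big(\log(\phi*M)\big)''(y)=m'(y)-1\ge-1.\tag{6}$$

The next estimate is classical; compare [9].

**Lemma 2.** *If $u''\ge-1$ and $u<S$ on $\mathbb R$, then $\rho\triangleq\sqrt{2(S-u)}$ satisfies $|u'|\le\rho$ and is $1$-Lipschitz.*

*Proof.* Take $t=u'(y)$ in $S\ge u(y+t)\ge u(y)+tu'(y)-t^2/2$, and note that $\rho'=-u'/\rho$. □

Thus $\log(\phi*M)$ grows at most quadratically and $m$ at most linearly. This justifies the differentiations under Gaussian expectations below.

**Lemma 3.** *Let $\lambda$ be a supergradient of $\mathrm C(\cdot)$ at $\mathcal E>0$, and let $G=G(\infty,\lambda)$. A unique admissible law $Q^*$ achieves $\mathrm C(\mathcal E)$, and its mean is $\mathcal E$. With $f=f_{Q^*}$, the function*
$$U(x)\triangleq G+\lambda x-D(W(\cdot|x)\|f)\tag{7}$$
*is nonnegative on $[0,\infty)$ and vanishes on the support of $Q^*$. Every admissible $Q$ satisfies*
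$$\mathrm C(\mathcal E)-I(Q)=D(f_Q\|f)+\mathsf E_Q[U(X)]+\lambda\big(\mathcal E-\mathsf E_Q[X]\big).\tag{8}$$

*Proof.* See Appendix A. □

**Proposition 4** ([4, Theorem 1.3])**.** *There is a unique tame positive measure $M$ on $[0,\infty)$ such that $F\triangleq\phi*M$ and $V\triangleq\phi*\log F$ satisfy $V\ge0$ on $[0,\infty)$, $V=0$ on the support of $M$, and*
$$F(y)=O\big(e^{-y^2/2}\big)\ \ (y<0),\qquad F(y)-1=O\big(e^{-cy^{2/3}}\big)\ \ (y\ge0).\tag{9}$$
*This measure has an atom at $0$.*

From now on $M$, $F$, and $V$ have this meaning. With $\beta\triangleq F-\mathbf 1_{[0,\infty)}$ we define the absolute constants
$$\kappa\triangleq\int\beta(y)\,\mathrm dy,\qquad \kappa_1\triangleq-\int y\beta(y)\,\mathrm dy,\qquad v\triangleq2\kappa_1-\kappa^2.\tag{10}$$
The constant $\kappa$ is called $\alpha_*$ in [4], where it is shown that $0<-\int\mathcal Q\log\mathcal Q<\kappa\le\sqrt{\pi e/2}$. We have no closed form for $\kappa$ or $v$.

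## 4 Results

We keep the three cases of [1]. With $\alpha=\mathcal E/\mathrm A$, Case I is $0<\alpha<\frac12$, Case II is $\frac12\le\alpha\le1$, and Case III is $\mathrm A=\infty$. Case II reduces to $\alpha=\frac12$ by [1, Lemma 8]. Our results are asymptotic, and we have not tried to make the implied constants small.

### 4.1 Capacity at High Power

Define
$$H(\mathrm A,\mathcal E)\triangleq\min_{\lambda\ge0}\Big\{\lambda\mathcal E+\log\int_0^{\mathrm A}e^{-\lambda y}\,\mathrm dy\Big\}.\tag{11}$$
This is the largest differential entropy of an admissible law.

**Theorem 5.** *As $\mathcal E\uparrow\infty$, uniformly in $2\mathcal E\le\mathrm A\le\infty$,*
$$\mathrm C(\mathrm A,\mathcal E)=H(\mathrm A+2\kappa,\mathcal E+\kappa)-\tfrac12\log2\pi e+\tfrac v2\lambda_*^2+O(\mathcal E^{-3}),\tag{12}$$
*where $\lambda_*$ attains the minimum that defines $H(\mathrm A+2\kappa,\mathcal E+\kappa)$.*

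In Case II, (12) is known, with a smaller remainder [4]. To specialize it to the other cases, let $\mu^*$ solve $\alpha=1/\mu^*-1/(e^{\mu^*}-1)$. The function in (1) is then
$$\chi(\alpha)=\alpha\mu^*+\log\frac{1-e^{-\mu^*}}{\mu^*}-\frac12\log2\pi e.$$

**Corollary 6.** *For fixed $\alpha\in(0,\frac12)$, as $\mathrm A\uparrow\infty$,*
$$\begin{aligned}\mathrm C(\mathrm A,\alpha\mathrm A)&=\log(\mathrm A+2\kappa)+\chi\Big(\frac{\alpha\mathrm A+\kappa}{\mathrm A+2\kappa}\Big)+\frac{v(\mu^*)^2}{2\mathrm A^2}+O(\mathrm A^{-3})\\&=\log\mathrm A+\chi(\alpha)+\frac{\kappa\mu^*\coth(\mu^*/2)}{\mathrm A}+O(\mathrm A^{-2}).\end{aligned}\tag{13}$$
*In Case III, as $\mathcal E\uparrow\infty$,*
$$\mathrm C(\mathcal E)=\log\mathcal E+\frac12\log\frac e{2\pi}+\frac\kappa{\mathcal E}+\frac{v-\kappa^2}{2\mathcal E^2}+O(\mathcal E^{-3}).\tag{14}$$

*Proof.* For (13), use $\lambda_*=\mu^*/\mathrm A+O(\mathrm A^{-2})$, $\chi'(\alpha)=\mu^*$, and $2+(1-2\alpha)\mu^*=\mu^*\coth(\mu^*/2)$. For (14), use $H(\infty,t)=1+\log t$ and $\lambda_*=1/(\mathcal E+\kappa)$. □

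### 4.2 Capacity at Low Power for Case III

Define
$$s\triangleq\sqrt{2\log(1/\mathcal E)},\qquad\varrho\triangleq\frac{\mathcal E}{s}\exp\Big(s\sqrt{2/\pi}-\frac1\pi\Big).\tag{15}$$

**Theorem 7.** *As $\mathcal E\downarrow0$,*
$$\frac{\mathrm C(\mathcal E)}{\mathcal E}=\frac s2-\frac1{\sqrt{2\pi}}+\frac{1+\log s}{2s}-\frac{3+\pi^2}{6\sqrt{2\pi}\,s^2}+O\Big(\frac{\log^2s}{s^3}\Big).\tag{16}$$

The first term of (16) is Li's result (2).

**Theorem 8.** *For all sufficiently small $\mathcal E$, the law $Q^*$ consists of infinitely many mass points $0=x_0<x_1<\cdots$, with probabilities $p_0,p_1,\dots$. As $\mathcal E\downarrow0$, uniformly in $k$,*
$$x_1=s+\frac{1+\log s}{s}+O(s^{-2}),\qquad x_k-x_{k-1}=s-\sqrt{2/\pi}+o(1)\quad(k\ge2),\tag{17}$$
$$p_1\sim\frac{\mathcal E}s,\qquad\frac{p_2}{p_1}\sim e^{2/\pi-1}\varrho,\qquad\frac{p_k}{p_{k-1}}\sim\varrho\quad(k\ge3).\tag{18}$$

Let $\mathrm C_K(\mathcal E)$ be the supremum of $I(Q)$ over admissible laws with at most $K$ mass points. Call a law *geometric* if, for some $\Delta>0$ and $q\in(0,1)$, it assigns probability $(1-q)q^n$ to $n\Delta$ for $n=0,1,\dots$.

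**Theorem 9.** *For every fixed $K\ge2$, as $\mathcal E\downarrow0$,*
$$\mathrm C(\mathcal E)-\mathrm C_K(\mathcal E)\sim\frac{p_K}2\sim\frac{e^{2/\pi-1}}{2}\cdot\frac{\mathcal E}{s}\,\varrho^{K-1}.\tag{19}$$
*In particular, the loss of the best on–off keying is*
$$\mathrm C(\mathcal E)-\mathrm C_2(\mathcal E)\sim\frac{e^{1/\pi-1}\,\mathcal E^2}{4\log(1/\mathcal E)}\exp\Big(2\sqrt{\tfrac1\pi\log(1/\mathcal E)}\Big).\tag{20}$$
*Every admissible geometric law loses at least $1-o(1)$ times this amount, uniformly in $\Delta$ and $q$.*

## 5 Derivation of the High-Power Results

We first join $M$ to its mirror image.

**Lemma 10.** *For large $\mathrm A\le\infty$ there are uniformly tame positive measures $M_{\mathrm A}$ on $[0,\mathrm A]$ such that $F_{\mathrm A}\triangleq\phi*M_{\mathrm A}$ and $V_{\mathrm A}\triangleq\phi*\log F_{\mathrm A}$ satisfy, for every fixed $n$:*

*(a) $F_{\mathrm A}(y)=F(y)(1+O(\mathrm A^{-n}))$ for $y\le3\mathrm A/4$, and $F_{\mathrm A}(y)=F_{\mathrm A}(\mathrm A-y)$ if $\mathrm A<\infty$;*

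*(b) $V_{\mathrm A}\ge-O(\mathrm A^{-n})$ on $[0,\mathrm A]$, and $V_{\mathrm A}=O(\mathrm A^{-n})$ on the support of $M_{\mathrm A}$;*

*(c) $(\log F_{\mathrm A})''(y)=O\big((1+\min\{y,\mathrm A-y\})^{-2}\big)$ on $[0,\mathrm A]$.*

*Proof.* See Appendix B. □

Assume $\mathrm A\ge2\mathcal E$. By (1), $\mathrm C(\mathrm A,\mathcal E)\le\mathrm C(\mathcal E)\le\log\mathcal E+O(1)$. The uniform input on $[0,\mathcal E]$ gives $\mathrm C(\mathrm A,\mathcal E/2)\ge\log\mathcal E-O(1)$. By concavity, the supergradients at $\mathcal E$ are therefore at most $c_1/\mathcal E$, for an absolute constant $c_1\ge1$. Throughout this section we restrict attention to $0\le\lambda\le c_1/\mathcal E$.

### 5.1 Matching Bounds on $G(\mathrm A,\lambda)$

Choose the output density
$$r(y)\triangleq\frac{e^{-\lambda y}F_{\mathrm A}(y)}{B},\qquad B\triangleq\int e^{-\lambda y}F_{\mathrm A}(y)\,\mathrm dy.$$
Integrating over $[0,\mathcal E]$ alone shows that $B\ge c\mathcal E$. Direct computation gives
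$$D(W(\cdot|x)\|r)-\lambda x=\log\frac B{\sqrt{2\pi e}}-V_{\mathrm A}(x).\tag{21}$$

For the lower bound, choose the input law proportional to $e^{-\lambda x}M_{\mathrm A}(\mathrm dx)$. Since
$$e^{-\lambda x}\phi(y-x)=e^{\lambda^2/2-\lambda y}\,\phi(y-\lambda-x),$$
its output density is exactly $r(\cdot-\lambda)$. Hence (3), (21), and Lemma 10(b) yield
$$-D\big(r(\cdot-\lambda)\|r\big)-O(\mathrm A^{-3})\le G(\mathrm A,\lambda)-\log\frac B{\sqrt{2\pi e}}\le O(\mathrm A^{-3}).\tag{22}$$

By Taylor's formula and $\int r'=0$,
$$D\big(r(\cdot-\lambda)\|r\big)=\frac1B\int_0^\lambda(\lambda-t)\int e^{-\lambda y}F_{\mathrm A}(y)\big[-(\log F_{\mathrm A})''(y+t)\big]\,\mathrm dy\,\mathrm dt.$$
The inner integral is bounded above by an absolute constant. Where $y+t\in[0,\mathrm A]$, this follows from Lemma 10(c). Elsewhere the bracket is at most $1$ by (6), and $F_{\mathrm A}$ has Gaussian tails. The relative entropy is thus $O(\lambda^2/B)$, and (22) becomes
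$$G(\mathrm A,\lambda)=\log B-\tfrac12\log2\pi e+O(\mathcal E^{-3}).\tag{23}$$

### 5.2 Asymptotic Expression (12) in Theorem 5

Split the integral defining $B$ at $\mathrm A/2$, and substitute $y=\mathrm A-t$ in the right half. Lemma 10(a) gives
$$B=\int_0^{\mathrm A}e^{-\lambda y}\mathrm dy+\int_{-\infty}^{\mathrm A/2}\big(e^{-\lambda t}+e^{-\lambda\mathrm A}e^{\lambda t}\big)\beta(t)\,\mathrm dt+O(\mathcal E^{-2}).$$
Expand $e^{\pm\lambda t}$ to first order. For $t\le\mathrm A/2$, the resulting error in the parenthesis is $O(\lambda^2t^2(1+e^{-t}))$. By (9) and (10),
$$B=\int_0^{\mathrm A}e^{-\lambda y}\mathrm dy+\kappa(1+e^{-\lambda\mathrm A})+\kappa_1\lambda(1-e^{-\lambda\mathrm A})+O(\mathcal E^{-2}).$$

The integral $B_0\triangleq\int_{-\kappa}^{\mathrm A+\kappa}e^{-\lambda y}\mathrm dy$ has the same expansion, with $\kappa^2/2$ in place of $\kappa_1$. Moreover, $\lambda B_0=1-e^{-\lambda\mathrm A}+O(\lambda)$ and $B_0\ge c\mathcal E$. Therefore $B-B_0=\frac v2\lambda^2B_0+O(\mathcal E^{-2})$, and
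$$\log B=\log B_0+\tfrac v2\lambda^2+O(\mathcal E^{-3}).\tag{24}$$

Put $\Gamma(\lambda)\triangleq\lambda\mathcal E+\log B_0$. By (5), (23), and (24),
$$\mathrm C(\mathrm A,\mathcal E)=\min_{0\le\lambda\le c_1/\mathcal E}\big\{\Gamma(\lambda)+\tfrac v2\lambda^2\big\}-\tfrac12\log2\pi e+O(\mathcal E^{-3}).\tag{25}$$
The function $\Gamma$ has minimum value $H(\mathrm A+2\kappa,\mathcal E+\kappa)$, attained at $\lambda_*$. We have $\lambda_*\le1/\mathcal E$, because truncating an exponential law lowers its mean.

On the range in (25), $\Gamma''$ is the variance of a density bounded by $O(1/\mathcal E)$, so $\Gamma''\ge c\mathcal E^2$. Consequently
$$\Gamma(\lambda)-\Gamma(\lambda_*)+\tfrac v2(\lambda^2-\lambda_*^2)\ge c\mathcal E^2(\lambda-\lambda_*)^2-O\big(|\lambda-\lambda_*|/\mathcal E\big)\ge-O(\mathcal E^{-4}).$$
We may therefore set $\lambda=\lambda_*$ in (25), which proves (12). □

## 6 Derivation of the Low-Power Results

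We use the notation of Lemma 3. By (2) and concavity, $\lambda\to\infty$ as $\mathcal E\downarrow0$, so we may assume that $\lambda$ exceeds any given absolute constant. Define
$$\nu(\mathrm dx)\triangleq e^{G+\lambda x}Q^*(\mathrm dx),\qquad\omega(t)\triangleq e^{t(2\lambda-t)/2},\qquad g\triangleq\omega*\nu.$$
Then $g(y)=\sqrt{2\pi}\,e^{G+\lambda y}f(y)$, and (7) reads
$$U(x)=\tfrac12+\mathsf E[\log g(x+Z)].\tag{26}$$
With $m(y)=\mathsf E[X|Y=y]$ under $Q^*$, equation (6) gives
$$U'(x)=\lambda-x+\mathsf E[m(x+Z)],\qquad U''(x)=\mathsf E[m'(x+Z)]-1\ge-1.\tag{27}$$

### 6.1 Preliminary Bounds

**Lemma 11.** *The following statements hold.*

*(a) If $a$ is an atom of $\nu$, then $U(a+t)\ge\log\nu(\{a\})+t(2\lambda-t)/2$ for all $t$.*

*(b) Every closed interval of length $2\lambda$ has $\nu$-measure at most $1$.*

*(c) For $t\ge0$, each of the sets $\{x\ge y+t\}$ and $\{x\le y-2\lambda-t\}$ contributes at most $2e^{-\lambda t}$ to $g(y)=\int\omega(y-x)\nu(\mathrm dx)$.*

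*(d) We have $g<e^{(\lambda^2+1)/2}$ on $\mathbb R$, and $g\ge e^{-2\lambda}$ on $[0,\infty)$.*

Local masses are bounded by a similar use of the optimality conditions in [4, Lemma 3.1].

*Proof.* Note that $\frac12+\mathsf E[\log\omega(t+Z)]=\log\omega(t)$. For a compact set $J$ with $\nu(J)>0$, Jensen's inequality and (26) therefore give
$$U(x)\ge\log\nu(J)+\frac1{\nu(J)}\int_J\log\omega(x-x')\,\nu(\mathrm dx').\tag{28}$$
The choice $J=\{a\}$ proves (a). For (b), let $x$ be the largest support point in the interval $J$. Then $U(x)=0$, and the integrand in (28) is nonnegative $\nu$-almost everywhere.

For (c), use $\omega(-t)=\omega(2\lambda+t)\le e^{-\lambda t}$ and sum over intervals of length $2\lambda$ by means of (b).

Parts (b) and (c) give $g\le e^{\lambda^2/2}+4<e^S$, where $S=(\lambda^2+1)/2$. Apply Lemma 2 to $u=\log g$. For $y\ge0$, the inequality $U(y)\ge0$ says that $\mathsf E[\rho(y+Z)^2]\le\lambda^2+2$. The Lipschitz property then gives $\rho(y)\le\sqrt{\lambda^2+2}+1$. Hence $\log g(y)\ge-1-\sqrt{\lambda^2+2}\ge-2\lambda$. □

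### 6.2 A Recursion for the Mass Points

**Lemma 12.** *The support of $Q^*$ is an infinite sequence $0=x_0<x_1<\cdots$. Put $\ell_k\triangleq-\log\nu(\{x_k\})$ and, for $k\ge1$,*
$$d_k\triangleq x_k-x_{k-1},\qquad\delta_k\triangleq d_k-2\lambda,\qquad\tau_k\triangleq\ell_{k-1}-\ell_k+\tfrac12d_k\delta_k.\tag{29}$$
*Then $-2<\delta_k<6$ and $|\tau_k|<10$. Uniformly in $k\geq 1$,*
$$\delta_k=2\gamma\tau_k+O(\lambda^{-2}),\tag{30}$$
$$\ell_k=\gamma d_k-\frac{\tau_k}2+\frac{\gamma(\tau_k^2+\pi^2/3)}{2d_k}+O(\lambda^{-3}).\tag{31}$$
*Moreover,*
$$U(x)\ge c\lambda\min\big\{1,\ \min_k(x-x_k)^2\big\},\qquad x\ge0.\tag{32}$$

*Proof.* Call an atom $a$ *regular* if $\nu(\{a\})\ge e^{-\lambda}$ and $a$ is the only support point in $(a-\lambda,a+2]$.

The origin lies in the support, since otherwise a translate of $Q^*$ would contradict uniqueness. Because $m\ge0$, (27) gives
$$U(x)\ge x(2\lambda-x)/2,\qquad x\ge0.\tag{33}$$
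Thus $(0,2\lambda)$ contains no support point. Since $G\ge0$, we get $\nu(\{0\})\ge Q^*(\{0\})\ge1-\mathcal E/(2\lambda)$, so the origin is regular.

Now let $a$ be any regular atom, and put $\ell=-\log\nu(\{a\})\in[0,\lambda]$. We show that the next support point exists and is regular. No constant below depends on $a$.

*Step 1: locating the next point.* Suppose the support missed $(a,a+2\lambda+6)$. Lemma 11(c) would give $g(a+2\lambda+3)\le4e^{-3\lambda}$, contradicting Lemma 11(d). On the other hand, Lemma 11(a) gives
$$U\ge\lambda-2\quad\text{on }[a+2,\ a+2\lambda-2].\tag{34}$$
There is therefore a smallest support point $b>a$, and $d\triangleq b-a$ satisfies $\delta\triangleq d-2\lambda\in(-2,6)$. As $b$ is an interior minimum of $U$, we have $U(b)=U'(b)=0$.

*Step 2: the point is isolated.* The law of $X$ given $Y=y$ is $\omega(y-x)\nu(\mathrm dx)/g(y)$. By Lemma 11(c) and (d),
$$\Pr[X\ge b\,|\,Y=b-3]\le2e^{-\lambda},\qquad\Pr[X\le a\,|\,Y=b+5]\le2e^{-\lambda}.$$
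These conditional laws have monotone likelihood ratios, so $\Pr[X>t\,|\,Y=y]$ is nondecreasing in $y$ for every $t$. Write $m(y)$ as the integral of this probability over $t\ge0$. Keeping only $t\in(a,b)$ in the difference, we obtain
$$m(b+5)-m(b-3)\ge d(1-4e^{-\lambda})\ge\lambda.$$
With $c_0\triangleq\phi(13)/2$, it follows from (27) that
$$U''(x)\ge\phi(13)\lambda-1\ge c_0\lambda,\qquad|x-b|\le8.\tag{35}$$
Hence $U'>0$ on $(b,b+1]$ and $U'(b+1)\ge c_0\lambda$. Since $U''\ge-1$ everywhere, $U'>0$ on all of $(b,b+c_0\lambda]$. This interval therefore contains no support point, and $b$ is an atom. Put $\ell'=-\log\nu(\{b\})$ and $\tau=\ell-\ell'+d\delta/2$.

*Step 3: reduction to two atoms.* Let $\tilde g$ be the contribution of $a$ and $b$ to $g$. Then
$$\log\tilde g(b+z)=-\ell'+\log\omega(z)+\log\big(1+e^{-\tau-dz}\big).\tag{36}$$
Put $\varepsilon(z)\triangleq\log g(b+z)-\log\tilde g(b+z)\ge0$.

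All other support points lie outside $(a-\lambda,b+c_0\lambda)$. For $|z|\le c_0\lambda/2$, Lemma 11(c) bounds their contribution to $g(b+z)$ by $4e^{-c_0\lambda^2/2}$. By Lemma 11(d), $\varepsilon(z)\le e^{-c\lambda^2}$ on this range. For all $z$, Lemma 11(d) and $\tilde g(b+z)\ge e^{-\lambda}\omega(d+z)$ give $\varepsilon(z)=O(\lambda^2+z^2)$.

Thus $\mathsf E[\varepsilon(Z)]$ and $\mathsf E[Z\varepsilon(Z)]$ are both $O(e^{-c\lambda^2})$. These are exactly the errors made in $U(b)$ and $U'(b)$ when $g$ is replaced by $\tilde g$ in (26). By (36), the equations $U(b)=U'(b)=0$ become
$$\ell'=\Psi(\tau)+O(e^{-c\lambda^2}),\qquad\lambda=d\,P(\tau)+O(e^{-c\lambda^2}),\tag{37}$$
where
$$\Psi(\tau)\triangleq\mathsf E\big[\log(1+e^{-\tau-dZ})\big],\qquad P(\tau)\triangleq\mathsf E\big[(1+e^{\tau+dZ})^{-1}\big].$$

*Step 4: expanding the two equations.* Let $\Xi$ be a standard logistic variable independent of $Z$. It has mean $0$, variance $\pi^2/3$, and finite moments of all orders. Also, $\Pr[\Xi>u]=(1+e^u)^{-1}$ and $\mathsf E[(\Xi-u)^+]=\log(1+e^{-u})$. With $\psi(t)\triangleq\mathsf E[(Z-t)^+]$, it follows that
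$$P(\tau)=\mathsf E\Big[\mathcal Q\Big(\frac{\tau-\Xi}d\Big)\Big],\qquad\Psi(\tau)=d\,\mathsf E\Big[\psi\Big(\frac{\tau-\Xi}d\Big)\Big].$$
On all of $\mathbb R$ we have $\mathcal Q(t)=\frac12-\gamma t+O(|t|^3)$ and $\psi(t)=\gamma-\frac t2+\frac{\gamma}2t^2+O(t^4)$. Hence, for $|\tau|\le10$,
$$d\,P(\tau)=\frac d2-\gamma\tau+O(d^{-2}),\qquad\Psi(\tau)=\gamma d-\frac\tau2+\frac{\gamma(\tau^2+\pi^2/3)}{2d}+O(d^{-3}).\tag{38}$$

The function $P$ is decreasing, and $|\lambda-d/2|<3<10\gamma$. Comparing (37) with (38) at $\pm10$ therefore forces $|\tau|<10$. Equations (37) and (38) now give (30) and (31) for the pair $a,b$.

In particular, $\ell'=2\gamma\lambda+O(1)\le\lambda$, because $2\gamma<1$. So $b$ is regular and the induction continues. Since all gaps exceed $\lambda$, it exhausts the support. Finally, (32) follows from (33), (34), and (35). □

Let $f_k\triangleq p_k\phi(\cdot-x_k)$. By (29),
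$$\frac{f_{k-1}(y)}{f_k(y)}=e^{-\tau_k-d_k(y-x_k)},\qquad\frac{p_k}{p_{k-1}}=e^{\tau_k-d_k^2/2}\le e^{-\lambda^2}.\tag{39}$$

### 6.3 Asymptotic Expression (16) in Theorem 7

By (39), $0\le\ell_0\le-\log p_0=O(e^{-\lambda^2})$. Inserting (31) into (29) for $k=1$ gives
$$\delta_1=2\gamma+\frac{\tau_1}{d_1}+\frac{\gamma(\tau_1^2+\pi^2/3)}{d_1^2}+O(\lambda^{-4}).\tag{40}$$
With (30), this implies $\tau_1=1+O(1/\lambda)$.

Again by (39), $\mathcal E=\sum_kp_kx_k=p_1d_1(1+O(e^{-\lambda^2}))$. Taking logarithms yields $s^2=d_1^2-2\tau_1-2\log d_1+O(e^{-\lambda^2})$, and so
$$d_1=s+\frac{\tau_1+\log s}s+O\Big(\frac{\log^2s}{s^3}\Big).\tag{41}$$
In $\lambda=(d_1-\delta_1)/2$ the terms linear in $\tau_1$ cancel, which leaves
$$\lambda=\frac s2-\gamma+\frac{\log s}{2s}-\frac{\gamma(3+\pi^2)}{6s^2}+O\Big(\frac{\log^2s}{s^3}\Big).\tag{42}$$

This holds for every supergradient $\lambda=\lambda(\mathcal E)$. Since $\mathrm C$ is concave and $\mathrm C(0+)=0$,
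$$\frac{\mathrm C(\mathcal E)}{\mathcal E}=\int_0^\infty\lambda(\mathcal Ee^{-u})\,e^{-u}\,\mathrm du.$$
Replacing $\mathcal E$ by $\mathcal Ee^{-u}$ replaces $s$ by $\sqrt{s^2+2u}=s+u/s+O(u^2/s^3)$. This increases (42) by $u/(2s)+O((1+u^2)s^{-3}\log^2s)$, uniformly in $u\ge0$. Integration proves (16). □

### 6.4 Asymptotic Expressions (17) and (18) in Theorem 8

The statements about $x_1$ and $p_1$ follow from (41) and the relation preceding it. For $k\ge2$, (29) and (31) give
$$\tfrac12d_k\delta_k=\gamma(\delta_k-\delta_{k-1})+\tfrac12(\tau_k+\tau_{k-1})+O(1/\lambda).\tag{43}$$
The right-hand side is bounded. Hence $\delta_k=O(1/\lambda)$ and, by (30), $\tau_k=O(1/\lambda)$. Together with (42), this proves (17).

Substitute these bounds back into (43), along with $\delta_1=2\gamma+O(1/\lambda)$ and $\tau_1=1+O(1/\lambda)$. We find
$$\lambda\delta_2=\tfrac12-\tfrac1\pi+O(1/\lambda),\qquad\lambda\delta_k=O(1/\lambda)\quad(k\ge3).$$
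By (39), $p_k/p_{k-1}=\exp(-2\lambda^2-2\lambda\delta_k+O(1/\lambda))$ for $k\ge2$. By (42),
$$2\lambda^2=\frac{s^2}2-2\gamma s+\log s+\frac1\pi+o(1),$$
that is, $e^{-2\lambda^2}\sim\varrho$. This proves (18). □

### 6.5 Asymptotic Expression (19) in Theorem 9

Implied constants in this subsection may depend on $K$.

*Upper bound on the loss.* Form $Q$ from $Q^*$ by deleting the points $x_K,x_{K+1},\dots$ and adjusting the probabilities of $x_0$ and $x_1$ to restore total mass $1$ and mean $\mathcal E$. By (39), both adjustments are $O(p_K)$. By (8),
$$\mathrm C(\mathcal E)-I(Q)=D(f_Q\|f)\le\|f_Q-f\|^2,\qquad\text{where }\|h\|^2\triangleq\int \frac{h^2}{f}.$$
The two adjustments contribute $O(p_K/\sqrt{p_1})=o(\sqrt{p_K})$ to the norm. Also, $\|\sum_{i>K}f_i\|^2\le\sum_{i>K}p_i=o(p_K)$. For the remaining term, (39) and (38) give
$$\|f_K\|^2\le\int\frac{f_K^2}{f_{K-1}+f_K}=p_K\,\mathsf E\Big[\frac1{1+e^{-\tau_K-d_KZ}}\Big]=\big(\tfrac12+o(1)\big)p_K.$$
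Hence $\mathrm C(\mathcal E)-\mathrm C_K(\mathcal E)\le(\frac12+o(1))p_K$.

*Lower bound on the loss.* Put $\eta\triangleq\lambda^{-1/4}$ and $N_i\triangleq[x_i-\eta,x_i+\eta]$.

**Lemma 13.** *Along a sequence $\mathcal E\downarrow0$, let $Q$ be admissible laws with $\mathrm C(\mathcal E)-I(Q)\le p_K$. Then $Q$ has mass $o(p_K)$ outside $\bigcup_iN_i$. If, in addition, $Q(N_j)=o(p_j)$ for some $0\le j\le K$, then $\mathrm C(\mathcal E)-I(Q)\ge(\frac12-o(1))p_j$.*

*Proof.* By (8), both $\mathsf E_Q[U(X)]$ and $D(f_Q\|f)$ are at most $p_K$. By (32), $U(x)\ge c\sqrt\lambda$ for $x\ge0$ outside $\bigcup_iN_i$. This proves the first claim.

Let $T(y)$ and $T_Q(y)$ be the integrals of $f$ and $f_Q$ over $[y,\infty)$. For $y\ge x_k$, (39) gives $\sum_{i<k}f_i(y)\le2e^{10}e^{-\lambda(y-x_k)}f_k(y)$. Integrating over $[x_k,\infty)$, we get
$$\sum_{i<k}p_i\,\mathcal Q(x_k-x_i)=O(p_k/\lambda).\tag{44}$$
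Since $\sum_{i>k}p_i=o(p_k)$, both $T(x_k)$ and $T(x_k+\eta)$ equal $(\frac12+o(1))p_k$.

Apply the variational formula for relative entropy to $t\mathbf 1_{[y,\infty)}$, and use $\log(1+u)\le u$. This gives
$$D(f_Q\|f)\ge t\,T_Q(y)-(e^t-1)\,T(y),\qquad t\in\mathbb R.\tag{45}$$
Note also that $T_Q(x_i)\ge\mathcal Q(1)\,Q([x_i-\eta,\infty))$. Taking $t=1$ and $y=x_i$ in (45) yields $Q(N_i)=O(p_i)$ for $i<j$. Taking $t=\lambda$ and $y=x_{j+1}$ yields
$$Q([x_{j+1}-\eta,\infty))=O\big((p_K+e^\lambda p_{j+1})/\lambda\big)=o(p_j).$$

Thus all but $o(p_j)$ of the mass of $Q$ lies in $\bigcup_{i<j}N_i$. An input in $N_i$ produces an output above $x_j+\eta$ with probability at most $\mathcal Q(x_j-x_i)$. By (44), $T_Q(x_j+\eta)=o(p_j)$.

For any fixed $t<0$, (45) at $y=x_j+\eta$ now gives $D(f_Q\|f)\ge(\frac12(1-e^t)-o(1))p_j$. Letting $t\to-\infty$ and using (8) completes the proof. □

Laws that lose more than $p_K$ need no further argument. A law with at most $K$ mass points misses one of the disjoint sets $N_0,\dots,N_K$. Since $p_j\ge p_K$ for $j\le K$, Lemma 13 shows that it loses at least $(\frac12-o(1))p_K$. With (18), this proves (19) and (20).

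*Geometric inputs.* Take $K=2$, and consider any sequence $\mathcal E\downarrow0$ with admissible geometric laws $Q$ that lose at most $p_2$. Then $\liminf Q(N_1)/p_1>0$. Otherwise, Lemma 13 with $j=1$ would give a loss of order $p_1$ along a subsequence.

Suppose that $\Delta\notin N_1$. Since $N_1$ contains a multiple of $\Delta$, we have $\Delta\le(x_1+\eta)/2$, so some multiple of $\Delta$ lies in $[x_1/4,2x_1/3]$. Shift $N_1$ to the left by this multiple. The shifted set misses every $N_i$, and its probability is at least $Q(N_1)$ because geometric probabilities decrease. For small $\mathcal E$ this contradicts the first claim of Lemma 13.

Hence $\Delta\in N_1$. The power constraint then gives $q\le\mathcal E/\Delta=O(p_1)$, so $Q(N_2)\le q^2=o(p_2)$ by (18). Lemma 13 with $j=2$ shows that the loss is at least $(\frac12-o(1))p_2$. □

## A Proof of Lemma 3

The admissible laws form a weakly compact set. Apply (3) with $r$ the Cauchy density. The function $x\mapsto D(W(\cdot|x)\|r)$ is continuous and grows logarithmically, so its expectation is weakly continuous on this set. Relative entropy is lower semicontinuous. Hence $I$ is upper semicontinuous, and a maximizer $Q^*$ exists.

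By (4) and (5), $I(Q^*)-\lambda\mathsf E_{Q^*}[X]\le G=I(Q^*)-\lambda\mathcal E$. Since $\lambda>0$, the mean of $Q^*$ is $\mathcal E$, and $Q^*$ attains $G$.

Let $Q_t$ be the mixture of $Q^*$, with weight $1-t$, and the point mass at $x\ge0$, with weight $t$. By (3),
$$G\ge I(Q_t)-\lambda\mathsf E_{Q_t}[X]\ge(1-t)G+t\big(D(W(\cdot|x)\|f_{Q_t})-\lambda x\big).$$
Thus $D(W(\cdot|x)\|f_{Q_t})\le G+\lambda x$. Letting $t\downarrow0$ and using lower semicontinuity gives $U(x)\ge0$.

Now (3) with $r=f$ gives (8). Taking $Q=Q^*$ in (8) shows that the continuous function $U$ vanishes on the support of $Q^*$. Any other maximizer $Q$ has $f_Q=f$ by (8), and hence $Q=Q^*$, because Gaussian convolution is injective. □

## B Proof of Lemma 10

We use the following consequence of the Landau–Kolmogorov interpolation inequalities. Suppose that functions $h_R$ on a unit interval have derivatives of each order bounded uniformly in $R$, and that $h_R=O(R^{-n})$ for every $n$. Then each derivative of $h_R$ is also $O(R^{-n})$ for every $n$.

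By (9), therefore, $F-1$ and its derivatives decay faster than every power as $y\to\infty$. So does $V$. Also, $F\ge c$ on $[0,\infty)$. This settles the case $\mathrm A=\infty$, with $M_\infty=M$.

For finite $\mathrm A$, fix a smooth function $\theta_0:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,\frac13]$ and satisfies $\theta_0(t)+\theta_0(1-t)=1$. Put $\theta(x)=\theta_0(x/\mathrm A)$. Let $M_{\mathrm A}$ be the sum of $\theta M$ and its reflection about $\mathrm A/2$. These measures are symmetric, uniformly tame, and supported in $[0,\mathrm A]$.

*Part (a).* The difference $M_{\mathrm A}-M$ is supported in $[\mathrm A/3,\infty)$. Hence $|F_{\mathrm A}(y)-F(y)|=O(\phi(\mathrm A/3-y))$ for $y\le\mathrm A/4$. The atom at $0$ gives $F\ge c\phi$ everywhere, and $F\ge c$ on $[0,\infty)$. This proves (a) for $y\le\mathrm A/4$.

For $\mathrm A/4\le y\le3\mathrm A/4$, let $\Sigma$ be $M$ minus Lebesgue measure on $\mathbb R$. Then $\phi*\Sigma=F-1$, and
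$$F_{\mathrm A}(y)-1=\big(\phi*(\theta\Sigma)\big)(y)+\big(\phi*(\theta\Sigma)\big)(\mathrm A-y).$$
Since $\Sigma$ is tame, Taylor expansion of $\theta$ about $y$ gives
$$\big(\phi*(\theta\Sigma)\big)(y)=\sum_{i<n}\frac{\theta^{(i)}(y)}{i!}\int(x-y)^i\phi(y-x)\,\Sigma(\mathrm dx)+O(\mathrm A^{-n}).$$
Each integral is a fixed linear combination of $F-1$ and its derivatives at $y$, and is therefore $O(\mathrm A^{-n})$. The same holds at $\mathrm A-y$. This completes (a).

*Part (b).* By symmetry, take $0\le x\le\mathrm A/2$. Both $|\log F(y)|$ and $|\log F_{\mathrm A}(y)|$ are $O(1+y^2)$. Part (a), together with the Gaussian tail over $y>3\mathrm A/4$, gives $V_{\mathrm A}(x)=V(x)+O(\mathrm A^{-n})$. This proves the lower bound.

If $x$ is in the support of $M_{\mathrm A}$, then either $x$ is in the support of $M$ and $V(x)=0$, or $x\ge\mathrm A/3$ and $V(x)=O(\mathrm A^{-n})$.

*Part (c).* By (a) and interpolation, the first two derivatives of $F_{\mathrm A}-F$ are $O(\mathrm A^{-n})$ on $[0,\mathrm A/2]$. The claim follows from the decay of $F'$ and $F''$, the bound $F\ge c$, and symmetry. □
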